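# The Axiom of Choice, Bell Non-Locality, and the No-Signaling Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axiom of choice is known to let deterministic local strategies outperform measurable no-signaling ones in a game with infinitely many players. We show that two players suffice: they can win with certainty where every measurable no-signaling strategy wins with probability zero. With $m,n\ge2$ outputs, the optimal separation is exactly $1$ versus $1/m+1/n$. Behind these games lies a stronger fact. Copies of *any* Bell non-local box, followed by local choice functions, almost surely win a game with finitely many free inputs that no no-signaling box can win. Bell-local boxes never do so. In particular, Born's rule has no no-signaling extension to all events, not even a finitely additive one.

***Introduction.–*** Abner Shimony described the relation between quantum non-locality and relativity as a *"peaceful coexistence"* [1]. The peace rests on the no-signaling (NS) principle, a constraint on probabilities, which therefore concerns measurable events only. This letter determines which correlations remain no-signaling when the axiom of choice (AC) supplies all the other events. They are exactly the Bell-local ones.

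Baumeler, Dakić and Del Santo [2] brought the AC to bear on NS by adapting an infinite hat puzzle [3]. In their game, infinitely many players receive correlated real inputs. A probabilistic NS strategy lets each player succeed with probability $1/2$, whereas a choice function lets all but finitely many succeed. They asked whether one game can separate local from quantum and quantum from functional resources, and how Born's rule might be extended to include the AC. Karvonen [4] objected that their strategy is itself an NS box unless boxes must depend measurably on the inputs. The reply [5] adopts this requirement.

We improve on this separation in two ways. First, we obtain it with two players and determine its optimal size (Theorem 3). Second, by letting the players share non-local boxes, we move it to a *finite* game with independent inputs, where the NS bound needs no measurability assumption (Theorems 1, 2 and 4).

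Non-measurable solutions of local constraints go back to Hausdorff's paradox [6]. The closest modern results are those of Simon and Tomkowicz on Bayesian games and coloring rules [7], and of Thornton and Tardif on constraint satisfaction [8]. From this tradition we borrow the idea of solving constraints on an infinite forest, usually produced by a group action. Our new ingredient is that *Bell tests* produce such sparse graphs. In physics, Pitowsky used non-measurable hidden variables to imitate quantum correlations [9], and Bendersky *et al.* derived signaling from non-locality by assuming a computable deterministic mechanism [10]. We assume no hidden mechanism, and we work in ordinary set theory (ZFC).

***Probabilistic no-signaling.–*** All spaces below are standard Borel. As in [5], a *box* is a Markov kernel from two inputs to two outputs. It is NS if each party's marginal depends only on that party's input.

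A *finite box* $P(\alpha,\beta|s,t)$ has settings $s,t\in[M]=\{1,\dots,M\}$ and outcomes $\alpha,\beta\in[K]$. It is *local* if it is a mixture of deterministic boxes $\alpha=\alpha(s)$, $\beta=\beta(t)$. Thus it is non-local exactly when

$$
\delta=\min_{L\text{ local}}\ \frac1{M^2}\sum_{s,t}\big\|P(\cdot|s,t)-L(\cdot|s,t)\big\|_{\rm TV}\tag{1}
$$

is positive, where TV denotes total variation distance.

Let Alice and Bob hold inputs $x,y\in\mathcal X=\{0,1\}^{\mathbb N}$. We regard finite input sets as subsets of $\mathcal X$. In a *wiring* of a finite NS box $P$, they use a fresh copy of $P$ in each round $k=1,2,\dots$. Each player's setting is a Borel function of that player's input and earlier outcomes. They end with the *records*

$$
u=(x,\alpha_1,\alpha_2,\dots)\in U,\qquad v=(y,\beta_1,\beta_2,\dots)\in V,
$$

whose joint law we denote by $\mu_{xy}$. Summing $\prod_{j\le k}P(\alpha_j,\beta_j|s_j,t_j)$ over $\beta_k,\dots,\beta_1$, in this order, shows that the law $\mu_x$ of $u$ does not depend on $y$. The same holds for Bob, so every wiring is NS.

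An *NS extension* of a wiring extends each $\mu_{xy}$ to a finitely additive probability $\bar\mu_{xy}$ on *all* subsets of $U\times V$, such that

$$
\bar\mu_{xy}(E\times V)\text{ is independent of }y,\qquad \bar\mu_{xy}(U\times F)\text{ is independent of }x\tag{2}
$$

for all $E\subseteq U$ and $F\subseteq V$.

***Functional no-signaling.–*** A functional NS (FNS) strategy [2] is a pair of arbitrary functions, one per player, from the player's input to the player's output.

Given an input distribution and a Borel winning condition, let $\omega_{\rm L},\omega_{\rm Q},\omega_{\rm NS}$ be the suprema of the winning probability over local, quantum and NS boxes. Let $\omega_{\rm F}$ be the supremum of the probabilities of Borel sets of inputs on which some FNS strategy always wins.

A *$P$-assisted FNS strategy* is a wiring of $P$ followed by outputs $a=f(u)$ and $b=g(v)$, with $f$ and $g$ arbitrary. Call a set *negligible* if it lies in a Borel set of measure zero. The strategy *wins almost surely* if, for every $x,y$, the losing pairs of records form a $\mu_{xy}$-negligible set. Neither notion of success assigns a probability to a non-measurable set.

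***A game of chance.–*** In the game $G_d$, Alice receives $x$ and Bob receives $y$. Each returns a list of at most $d$ candidates for the other's input. With lists $a$ and $b$, they win if

$$
y\in a\quad\text{or}\quad x\in b.\tag{3}
$$

This is a disjunctive form of "guess your neighbor's input" [11]. Its version with countable lists underlies Freiling's axiom of symmetry [12].

Let $x,y$ be independent and uniform on $q$ values. For any NS box,

$$
P_{\rm win}\le\frac1{q^2}\sum_{x,y}\big[\Pr(y\in a\,|\,x)+\Pr(x\in b\,|\,y)\big]\le\frac{2d}{q}.\tag{4}
$$

For $q>2d$, a box that always wins must therefore signal.

***The graph of records.–*** Our wiring performs every Bell test that the players could base on a finite part of their records.

A *rule* is a function from records to $[M]$ that depends on finitely many symbols (input bits or outcomes). There are countably many pairs $(\sigma,\tau)$ of a rule for Alice and a rule for Bob. Reserve for these pairs disjoint infinite sets of rounds $T_{\sigma\tau}$, with $T_{\sigma\tau}$ starting after all the outcomes on which $\sigma$ and $\tau$ depend. In the rounds of $T_{\sigma\tau}$, the players use the settings $\sigma(u)$ and $\tau(v)$. In unreserved rounds they use setting 1.

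Let $W\subseteq U\times V$ be the Borel set of pairs $(u,v)$ such that, for all $(\sigma,\tau)$, the frequencies of $(\alpha_k,\beta_k)$ along $T_{\sigma\tau}$ converge to $P(\cdot|\sigma(u),\tau(v))$. Conditioned on the history before $T_{\sigma\tau}$ starts, these outcome pairs are independent and have exactly that law. The strong law of large numbers gives

$$
\mu_{xy}(W)=1\qquad\text{for all }x,y.\tag{5}
$$

We view $W$ as the edge set of a bipartite graph with sides $U$ and $V$. In the spirit of Fine [13], call a finite bipartite graph *$P$-classical* if the following holds. For every assignment of settings $s_u,t_v$ to its vertices, there is a joint distribution of outcomes at all vertices whose marginal on each edge $(u,v)$ is $P(\cdot|s_u,t_v)$.

**Lemma 1.** *Every finite subgraph of $W$ is $P$-classical.*

*Proof.* Finitely many distinct records are distinguished by finitely many symbols. Any assignment of settings to the vertices is therefore the restriction of a pair of rules $(\sigma,\tau)$. Each round $k\in T_{\sigma\tau}$ assigns an outcome to every vertex, namely the $k$th outcome in that record. The empirical distributions of these assignments along $T_{\sigma\tau}$ have a convergent subsequence. By the definition of $W$, its limit has the required edge marginals. ∎

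Non-locality forces such graphs to be sparse. Our proof uses mutual information in the manner of the de Finetti theorems of Brandão and Harrow [14], together with random sampling of vertices.

**Lemma 2.** *Let $P$ be non-local. Every non-empty $P$-classical graph has a vertex of degree at most*

$$
d=\big\lfloor M\ln(2M)\ln(2K)/\delta^2\big\rfloor.\tag{6}
$$

*Proof.* Suppose that all degrees are at least $D=d+1$. Let $I$ be Alice's side and $J$ Bob's. Exchanging the players if necessary, assume $|J|\le|I|$. Put $p=\ln(2M)/D$. Since $\delta\le1$ and $K\ge2$, we have $pM<1$ and $pM\ln K<\delta^2$.

Independently for each vertex of $J$, mark it with $t$ with probability $p$ for each $t\in[M]$, and otherwise leave it unmarked. Let $R$ be the set of marked vertices. Let $I'$ be the set of vertices in $I$ whose neighbors carry all $M$ marks. A vertex of $I$ lies outside $I'$ with probability at most $M(1-p)^D<1/2$, and $\mathbb E|R|\le pM|I|$. Hence $\mathbb E[\,2pM|I'|-|R|\,]>0$, and we can fix a marking with

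$$
|R|<2pM|I'|.
$$

Use the marks as Bob's settings, with setting 1 at unmarked vertices. Draw Alice's settings $s_u$ independently and uniformly. Then draw all outcomes from the joint distribution that $P$-classicality provides. Let $\Lambda=(\beta_v)_{v\in R}$. Because the $s_u$ are independent, the mutual information $\mathcal I$ satisfies

$$
\sum_{u\in I'}\mathcal I(s_u:\Lambda)\le\mathcal I\big((s_u)_{u\in I'}:\Lambda\big)\le|R|\ln K.
$$

So some $u\in I'$ has $\mathcal I(s_u:\Lambda)<2\delta^2$. Let $\nu$ be the law of $\Lambda$, and $\nu_s$ its law given $s_u=s$. Pinsker's and Jensen's inequalities give

$$
\frac1M\sum_s\|\nu_s-\nu\|_{\rm TV}<\delta.\tag{7}
$$

For each $t$, choose a neighbor $v_t$ of $u$ marked $t$. Define a local box $L$ with shared variable $\Lambda\sim\nu$ as follows. On setting $t$, Bob outputs $\beta_{v_t}$. On setting $s$, Alice samples from the law of $\alpha_u$ given $s_u=s$ and $\Lambda$, answering arbitrarily if this condition has probability zero.

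If $\Lambda$ were drawn from $\nu_s$ instead, this procedure would give exactly $P(\cdot|s,t)$. Thus $\|P(\cdot|s,t)-L(\cdot|s,t)\|_{\rm TV}\le\|\nu_s-\nu\|_{\rm TV}$, and (7) contradicts (1). ∎

Pure states give more. Any entangled pure state of two qubits can be written as $|\psi\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$ with $c=\sin2\theta>0$. Let $P_\psi$ be the box in which each player measures one of the observables $Z$, $X$ and $(Z\pm cX)/\sqrt{1+c^2}$, familiar from Gisin's theorem [15]. We label the outcomes $\pm1$.

**Lemma 3.** *For $P=P_\psi$, the graph $W$ is a forest.*

*Proof.* Suppose that $W$ contains a cycle. Assign $X$ to one of Alice's vertices $u$ on it, and $(Z\pm cX)/\sqrt{1+c^2}$ to the two neighbors of $u$ on the cycle. Call their outcomes $\beta_\pm$. Assign $Z$ to the remaining vertices, which form a path.

In the joint distribution of Lemma 1, the vertices of this path share one outcome $z$, since $\langle Z\otimes Z\rangle=1$. The variable

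$$
z(\beta_++\beta_-)+\alpha_u(\beta_+-\beta_-)
$$

never exceeds 2. Yet the edge marginals fix its mean to be $2\sqrt{1+c^2}>2$. ∎

***Every non-local box violates the NS bound under choice.–*** The sparsity of $W$ now yields a strategy.

**Theorem 1.** *For a finite NS box $P$, the following are equivalent.*

*(i) $P$ is non-local.*

*(ii) For some finite $d$, a $P$-assisted FNS strategy wins $G_d$ almost surely for all $x,y\in\mathcal X$.*

*(iii) Some wiring of $P$ with finitely many inputs has no NS extension.*

*In (ii), one can take $d$ as in (6).*

*Proof.* (i)⇒(ii). We give each edge of $W$ to one of its endpoints, so that no vertex receives more than $d$ edges. For a finite subgraph this follows from Lemmas 1 and 2: take a vertex of degree at most $d$, give it its edges, delete it, and repeat.

We pass to all of $W$ by compactness, as in the de Bruijn–Erdős theorem [16]. This is where the AC enters. The space $\{\text{Alice},\text{Bob}\}^W$ of assignments is compact by Tychonoff's theorem. For any $d+1$ edges at a vertex, the condition that they are not all given to that vertex is closed. Any finitely many of these conditions can be met together, hence all of them can.

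With record $u$, Alice takes the edges $(u,v')$ given to $u$ and lists the inputs contained in the records $v'$. Bob does likewise. If the actual pair $(u,v)$ lies in $W$, this edge was given to one of them, and that player's list is correct. Equation (5) completes the argument.

(ii)⇒(iii). Restrict the inputs to $q>2d$ values and delete all other entries from the lists. Under an NS extension, $(f(u),g(v))$ would have a distribution on a finite set for each $x,y$. By (2), these distributions would form an NS box. That box would always win, contradicting (4).

(iii)⇒(i). If $P$ is local, the records of any wiring can be realized as Borel functions $u(x,\lambda)$ and $v(y,\lambda)$, where $\lambda$ is the sequence of hidden variables of the copies. By the Hahn–Banach theorem, the law of $\lambda$ extends to a finitely additive probability on all subsets. Its images under $\lambda\mapsto(u(x,\lambda),v(y,\lambda))$ form an NS extension. ∎

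The list size does not depend on the number of inputs. An arbitrarily weak or noisy Bell violation therefore gives almost sure success in finite games whose NS value is arbitrarily small.

For pure states we can identify every game that is won. A *possibilistic NS box* [17] is a family of non-empty sets $R_{xy}$ of output pairs $(a,b)$ whose first projection $A_x$ depends only on $x$, and whose second projection $B_y$ depends only on $y$. It *wins* a game if every pair in every $R_{xy}$ wins.

**Theorem 2.** *Let $\psi$ be an entangled pure state of two qubits, and consider a game with inputs in $\mathcal X$. If a possibilistic NS box wins it, then a $P_\psi$-assisted FNS strategy wins it almost surely. Conversely, if the outputs are countable and an FNS strategy assisted by any finite NS box wins it almost surely, then a possibilistic NS box wins it.*

*Proof.* Restrict the forest $W$ to records whose inputs occur in the game. Using the AC, choose a root in each tree and give it an output in the relevant $A_x$ or $B_y$. Then proceed away from the roots. If $u$ has output $a\in A_x$ and its child $v$ has input $y$, choose an output $b$ for $v$ with $(a,b)\in R_{xy}$. Such a $b$ exists and lies in $B_y$. Children of Bob's vertices are treated symmetrically. The resulting functions win on every edge of $W$.

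Conversely, let $R_{xy}$ consist of the pairs $(a,b)$ for which $f^{-1}(a)\times g^{-1}(b)$ is not $\mu_{xy}$-negligible. Every such pair wins. By countability, $R_{xy}$ is non-empty, and its first projection consists of the $a$ for which $f^{-1}(a)\times V$ is not negligible.

Now, $E\times V$ is $\mu_{xy}$-negligible exactly when $E$ is $\mu_x$-negligible. For the non-trivial direction, take a null Borel set containing $E\times V$. The records $u$ at which its section has conditional probability one form a $\mu_x$-null Borel set containing $E$. The first projection thus depends only on $x$, and likewise the second depends only on $y$. ∎

The sets $R_{xy}=\{(a,b):a=y\text{ or }b=x\}$ have full projections. So with entangled pairs, *one guess per player suffices*, even for real inputs. Taking the support of the Popescu–Rohrlich box instead shows that the CHSH game [18] is also won almost surely.

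***Functional NS alone attains the optimal separation with two players.–*** We return to the setting of [2], in which the players share no boxes and the referee distributes correlated inputs.

**Theorem 3.** *(a) There is a two-player game with outputs in $\mathcal X$ for which $\omega_{\rm F}=1$ and $\omega_{\rm NS}=0$.*

*(b) Every two-player game with $m\ge2$ outputs for Alice and $n\ge2$ for Bob satisfies*

$$
\omega_{\rm NS}\ge\Big(\frac1m+\frac1n\Big)\,\omega_{\rm F}.\tag{8}
$$

*For all such $m,n$, equality holds for some game with $\omega_{\rm F}=1$.*

*Proof.* We first construct the games. The referee draws $x$ and $y$ independently and uniformly: from $\mathcal X$ in (a), and from $n$ and $m$ values, respectively, in (b). He samples $(u,v)$ from the law $\mu_{xy}$ of our wiring of $P_\psi$, and sends $u$ to Alice and $v$ to Bob. They win if $a=y$ or $b=x$.

Theorem 2 gives $\omega_{\rm F}=1$. On the other hand, $u$ is independent of $y$, and $v$ of $x$. With an NS box, Alice's output is therefore independent of $y$, and Bob's of $x$. Hence $\omega_{\rm NS}=0$ in (a), and $\omega_{\rm NS}\le1/m+1/n$ in (b).

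To prove (8), take any game with inputs $(x,y)\sim\pi$, and let $(f,g)$ win on a Borel set $C$. For each $a$, choose a Borel set $E_a\supseteq f^{-1}(a)$ of minimal marginal measure. Every Borel subset of $E_a$ disjoint from $f^{-1}(a)$ is then null. Choose $F_b\supseteq g^{-1}(b)$ likewise. The sets

$$
A_x=\{a:x\in E_a\},\qquad B_y=\{b:y\in F_b\}
$$

contain $f(x)$ and $g(y)$, respectively.

Let $C_a$ be the Borel set of $(x,y)\in C$ such that $a\in A_x$ but $(a,b)$ loses for all $b\in B_y$. It contains no point with $f(x)=a$. The $x$ at which its section has positive conditional probability thus form a Borel subset of $E_a$ disjoint from $f^{-1}(a)$. Hence $\pi(C_a)=0$, and the same argument applies to Bob. For almost every $(x,y)\in C$, the bipartite graph of winning pairs in $A_x\times B_y$ therefore has no isolated vertex.

Give the vertices of this graph the weights $1/|A_x|$ and $1/|B_y|$. A vertex cover either contains a whole side or meets both sides, so its weight is at least $1/m+1/n$. By the max-flow min-cut theorem, the winning pairs carry a measure of at least this mass whose marginals are bounded by the weights. This measure can be completed to a coupling of the uniform distributions on $A_x$ and $B_y$.

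For every $(x,y)$, choose a coupling of these uniform distributions that maximizes the winning probability. Let the choice depend only on $A_x$, $B_y$ and the set of winning pairs. These data are Borel and take finitely many values, so we obtain a measurable NS box. It wins with probability at least $(1/m+1/n)\pi(C)$. ∎

Thus FNS never beats NS when both outputs are binary, while a third output for one player already gives $1$ versus $5/6$.

The first question of [2] now has a short answer. For $m=n=3$, the local strategy $a=x$, $b=y+1 \pmod 3$ attains the NS value $2/3$ of our game. Let a public fair coin decide between this game and CHSH, whose local, quantum, NS and FNS values are $3/4$, $(2+\sqrt2)/4$, $1$ and $3/4$ [18]. Averaging gives a single two-player game with

$$
\omega_{\rm L}=\frac{17}{24}\;<\;\omega_{\rm Q}=\frac{14+3\sqrt2}{24}\;<\;\omega_{\rm NS}=\frac{20}{24}\;<\;\omega_{\rm F}=\frac{21}{24}.
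$$

***More parties.–*** For $N$ parties, NS means that for each $i$, the events concerning the other parties have probabilities independent of the $i$th input. We generalize $G_d$ accordingly. For each $i$, the other parties' records are pooled and mapped to a list of at most $d$ candidates for $x_i$. The game is won if some list is correct. The bound (4) becomes $Nd/q$.

**Theorem 4.** *With these definitions, statements (i)–(iii) of Theorem 1 are equivalent for every finite NS box with $N\ge2$ parties.*

The set $W$ is now an $N$-partite hypergraph, and we need a substitute for Lemma 2. Call a finite non-empty $N$-partite hypergraph *$D$-thick* if, for every edge $e$ and every $i$, at least $D$ edges agree with $e$ outside coordinate $i$. We discard isolated vertices.

For a Bell functional $w:[M]^N\times[K]^N\to[-1,1]$, let $\ell(w)$ be its largest mean over local boxes with uniform settings. Given a distribution $\rho$ on edges, and settings $s$ and outcomes $\alpha$ at all vertices, let $Q_{s,\alpha}$ be the law of $(s_e,\alpha_e)$ for $e\sim\rho$.

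**Lemma 4.** *Fix $N,M,K$. Every $D$-thick hypergraph has a distribution $\rho$ under which each vertex occurs with probability at most $1/D$, and such that for all $w$,*

$$
\mathbb E_s\Big[\max_\alpha\langle w,Q_{s,\alpha}\rangle-\ell(w)\Big]_+\le\varepsilon_N(D).\tag{9}
$$

*Here the settings are independent and uniform, and $\varepsilon_N(D)\to0$ as $D\to\infty$.*

*Proof.* We use induction on $N$. For $N=1$, take $\rho$ uniform. The maximum is then an average of at least $D$ independent variables in $[-1,1]$ with mean $\ell(w)$, so $\varepsilon_1=D^{-1/2}$ works.

For $N\ge2$, let $I$ be a largest side, of size $h\ge D$, and let $J$ be the union of the other sides. Deleting $u\in I$ from the edges that contain it leaves a $D$-thick $(N-1)$-partite hypergraph. Let $\rho_u$ be the distribution that the induction provides for it, and let $Q_u$ be the corresponding law of settings and outcomes. Define $\rho$ by drawing $u$ uniformly and the rest of the edge from $\rho_u$. Every vertex then has probability at most $1/D$.

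Put $\phi(j,Q)=\max_{k\in[K]}\langle w(j,k;\cdot),Q\rangle$, where $j$ and $k$ are the setting and outcome on side $I$. Let $\bar\phi(Q)$ be its average over $j\in[M]$. Maximizing first over the outcomes on $I$ gives

$$
\max_\alpha\langle w,Q_{s,\alpha}\rangle\le\max_{\alpha|_J}\frac1h\sum_u\big[\phi(s_u,Q_u)-\bar\phi(Q_u)\big]+\frac1h\sum_u\max_{\alpha|_J}\bar\phi(Q_u).\tag{10}
$$

We have $\bar\phi(Q)=\max_r\langle w_r,Q\rangle$, where $r$ ranges over the maps $[M]\to[K]$ and $w_r=\mathbb E_j\,w(j,r(j);\cdot)$. Since $\ell(w_r)\le\ell(w)$, the induction hypothesis bounds the expected positive part of the second term minus $\ell(w)$ by $K^M\varepsilon_{N-1}(D)$.

For the first term, fix the settings on $J$. We construct a small net for the families $(Q_u)_u$ that arise as $\alpha|_J$ varies, in the distance $h^{-1}\sum_u\|Q_u-Q'_u\|_1$. Implied constants depend only on $N,M,K$, and $D$ is large.

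Put $p=D^{-1/N}$, and let $R$ contain each vertex of $J$ independently with probability $p$. For fixed $\alpha|_J$, consider the unbiased estimate

$$
\hat Q_u=p^{1-N}\sum_{e\subseteq R}\rho_u(e)\,\mathbf 1_{(s_e,\alpha_e)}.
$$

Only intersecting pairs of edges contribute to its variance, and their total $\rho_u\times\rho_u$ weight is at most $(N-1)/D$. Each coordinate therefore has variance at most $p^{1-N}(N-1)/D=(N-1)p$. By Markov's inequality, some $R$ with $|R|\le3pNh$ gives an estimate within distance $O(\sqrt p)$ of $(Q_u)_u$.

This estimate is determined by $(R,\alpha|_R)$, for which there are $\exp O(hp\ln(1/p))$ possibilities. Keeping one true family for each possibility that occurs gives an $O(\sqrt p)$-net of at most this size.

The net does not depend on the settings on $I$. At each of its points, the first average in (10) is a mean of $h$ independent, bounded, centered variables. Moreover, $\phi$ and $\bar\phi$ are 1-Lipschitz in $Q$. Hoeffding's inequality and a union bound show that the expected positive part of the first term is

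$$
O\big(\sqrt{p\ln(1/p)}+D^{-1/2}\big),
$$

which tends to zero. ∎

*Proof of Theorem 4.* The wiring, Eq. (5), Lemma 1 and the implications (ii)⇒(iii)⇒(i) carry over with $N$-tuples of rules and records, and with $q>Nd$.

If $P$ is non-local, choose $w$ whose mean under $P$, with uniform settings, is $\ell(w)+\eta$ for some $\eta>0$. On a $P$-classical hypergraph, drawing $\alpha$ from the joint distribution for each $s$ shows that the left side of (9) is at least $\eta$. Choose $D$ with $\varepsilon_N(D)<\eta$. Then no finite part of $W$ is $D$-thick.

Every non-empty finite part thus has an $(N-1)$-tuple of records lying in at least one and at most $D-1$ of its edges. Give these edges to that tuple, delete them, and repeat. Compactness yields such an assignment on all of $W$. Each tuple lists the missing inputs of its edges, which proves (ii) with $d=D-1$. ∎

***Outlook.–*** The advantage of functional over probabilistic NS needs only two players, and its optimal size is fixed by their numbers of outputs. The correlations that produce it can be generated by any non-local box. Bell locality thereby acquires a new meaning: a finite NS box is local exactly when, in all its wirings, NS can be maintained for all events.

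This answers the second question of [2] negatively, in its most direct reading. For infinite sequences of measurements on entangled pairs, Born's rule cannot be extended to all sets of records while keeping both finite additivity and NS.

None of this gives a means of communication. The protocol uses infinitely many rounds, its decoding is non-constructive, and it does not let the players decide who will guess correctly. It shows that the quantum no-signaling theorem depends on restricting local processing to measurable functions, a restriction that classical shared randomness does not need.

We do not know whether a single guess can suffice for noisy boxes, or whether the scaling $d=O(\delta^{-2})$ is optimal. The sharp analogue of (8) for more than two players also remains open.

**References**

[1] A. Shimony, Int. Philos. Q. **18**, 3 (1978).

[2] Ä. Baumeler, B. Dakić, and F. Del Santo, Proc. R. Soc. A **481**, 20240601 (2025); arXiv:2206.08467.

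[3] C. S. Hardin and A. D. Taylor, Math. Intelligencer **30**(4), 20 (2008). The puzzle is due to Y. Gabay and M. O'Connor.

[4] M. Karvonen, arXiv:2604.20756.

[5] Ä. Baumeler, B. Dakić, F. Del Santo, and M. Milovanović, arXiv:2609.04321.

[6] F. Hausdorff, Math. Ann. **75**, 428 (1914).

[7] R. S. Simon and G. Tomkowicz, Israel J. Math. **227**, 215 (2018); *Paradoxical decompositions and finitary colouring rules*, arXiv:2211.05126.

[8] R. Thornton, *An algebraic approach to Borel CSPs* (2022); C. Tardif, *Constraint satisfaction problems, compactness and non-measurable sets*, arXiv:2508.14838.

[9] I. Pitowsky, Phys. Rev. Lett. **48**, 1299 (1982). See also I. Farah and M. Magidor, arXiv:1212.0110.

[10] A. Bendersky, G. Senno, G. de la Torre, S. Figueira, and A. Acín, Phys. Rev. Lett. **118**, 130401 (2017).

[11] M. L. Almeida *et al.*, Phys. Rev. Lett. **104**, 230404 (2010).

[12] C. Freiling, J. Symb. Logic **51**, 190 (1986).

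[13] A. Fine, Phys. Rev. Lett. **48**, 291 (1982).

[14] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017).

[15] N. Gisin, Phys. Lett. A **154**, 201 (1991).

[16] N. G. de Bruijn and P. Erdős, Indag. Math. **13**, 371 (1951).

[17] S. Abramsky, Studia Logica **101**, 411 (2013); S. Abramsky, R. S. Barbosa, K. Kishida, R. Lal, and S. Mansfield, arXiv:1603.07735.

[18] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969); B. S. Tsirelson, Lett. Math. Phys. **4**, 93 (1980); S. Popescu and D. Rohrlich, Found. Phys. **24**, 379 (1994).
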